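\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}

\title[Oguiso's theorem on families of K3 surfaces]{A short proof of Oguiso's theorem on automorphism groups in a family of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28}

\begin{document}

\begin{abstract}
Oguiso proved that, in a non-trivial projective family of K3 surfaces over a small disk, a finite index subgroup of the generic automorphism group acts on all but finitely many fibers, and that the fibers with infinite automorphism group are dense. We deduce both statements from one elementary observation on discriminants. No classification or finiteness theorem for reflective lattices is assumed.
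\end{abstract}

\maketitle

\section*{Introduction}

By the global Torelli Theorem [PSS], the automorphism group of a projective K3 surface is governed, up to finite groups, by its Picard lattice. In a non-trivial family this lattice jumps on a dense set [Og1]. Oguiso [Og2], [Og3] determined the effect of these jumps on the automorphism groups. His result consists of a semicontinuity statement, a density statement and an example.

His proof of semicontinuity uses the finite generation of the generic automorphism group and the relative Hilbert scheme. His proof of density uses Nikulin's finiteness theorem for the Picard lattices of K3 surfaces with finite automorphism group, followed by a study of limits of rational curves, divided into cases by the generic Picard number and the shape of the generic cone of curves. Denisi, Onorati, Rizzo and Viktorova [DORV] extended semicontinuity to birational automorphisms of hyperk\"ahler manifolds, and density to the known deformation types. Amerik, Soldatenkov and Verbitsky [ASV] then found a more transparent proof of density, valid whenever $b_2\geq 6$; see also [DOORV]. It relies on the Nikulin--Vinberg finiteness theorem for reflective lattices, on the finiteness of lattice embeddings up to isometry, on Dirichlet's theorem on primes, and on a density theorem for orbits in homogeneous spaces.

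The purpose of this note is to prove the whole of Oguiso's theorem without appealing to any of these tools. We assume only textbook facts on the periods and the ample cone of a K3 surface.

We work over $\C$, and all K3 surfaces are projective. Let
\[
\varphi:\X\to\Delta=\{t\in\C : |t|<1\}
\]
be a non-trivial smooth family of K3 surfaces, with fibers $\X_t$. We say that the disk is \emph{small} if the family extends to a larger disk. A subset of $\Delta$ is \emph{locally finite} if it has finitely many points in each compact subset of $\Delta$.

A marking identifies every $H^2(\X_t,\Z)$ with $\Lambda=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$. Let $\omega_t\in\Lambda_\C$ be a generator of $H^{2,0}(\X_t)$ depending holomorphically on $t$. Since $\varphi$ is non-trivial, the line $\C\omega_t$ is not constant, by the local Torelli Theorem. Put
\[
f_x(t):=(x,\omega_t)\quad(x\in\Lambda_\R),\qquad
\Lambda_t:=\NS(\X_t)=\{x\in\Lambda: f_x(t)=0\},
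\]
\[
\Lambda^0:=\{x\in\Lambda: f_x\equiv0\},\qquad
\mathcal G:=\{t:\Lambda_t=\Lambda^0\},\qquad
\mathcal S:=\Delta-\mathcal G .
\]
The sublattice $\Lambda^0$ is primitive. The set $\mathcal S$ is countable, because it consists of the zeros of the functions $f_x$ with $x\in\Lambda-\Lambda^0$. The fibers over $\mathcal G$ are called \emph{generic}.

\begin{mainthm}[Oguiso]
Suppose that $\varphi$ is projective, with $\varphi$-ample line bundle $\mathcal L$.
\begin{enumerate}
\item There are a group $G^0$ and a locally finite set $\mathcal F\subset\mathcal S$, finite if the disk is small, such that
\[
G^0<\Aut(\X_t)\ \text{ for } t\in\Delta-\mathcal F,\qquad
[\Aut(\X_t):G^0]\leq66\ \text{ for } t\in\mathcal G .
\]
In this sense $\Aut(\X_t)$, taken up to finite groups, is upper semicontinuous on $\Delta-\mathcal F$.
\item The group $\Aut(\X_t)$ is infinite for all $t$ in a set $\mathcal D\subset\mathcal S$ which is dense in $\Delta$.
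\item For some projective family over a small disk, $\Aut(\X_0)$ is finite while $\Aut(\X_t)$ is infinite for $t\in\mathcal G$. For this family $\mathcal F$ cannot be empty.
\end{enumerate}
\end{mainthm}

\begin{corollary}[Oguiso]
Assertion (2) remains true when the morphism $\varphi$ is not projective. For $t\in\mathcal D$ the nef cone of $\X_t$ is not rational polyhedral.
\end{corollary}

These are proved in Section 1. The point is that \emph{jumps of bounded discriminant occur only on a locally finite set} (Claim 1). A $(-2)$-class whose wall cuts the generic ample cone is such a jump. So, off a locally finite set, the entire generic ample cone stays ample, and (1) follows with no need for generators of $G^0$. A non-generic fiber with $\rho\geq3$ and finite automorphism group is also such a jump (Claim 2). This reduces (2) to a remark on binary forms (Claim 3), whatever the generic Picard number may be. The example for (3) is checked by hand.

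Several ideas are borrowed. Claim 1 is a variant, for sublattices, of the classical local finiteness of Hodge classes of bounded norm. The discriminant bound in Claim 2 is due to Nikulin, and the choice of a wall of maximal degree comes from his method of narrow parts ([Ni2, Appendix], see also [Ni3, Lemma 1.1]). Only a small piece of that method is needed, and we prove it in full. The bound $66$ is obtained as in [Ni1]. The use of Rouch\'e's Theorem is from [Og1]. The plan of approximating by binary lattices without classes of square $0$ or $-2$ is from [Og2]. The closest earlier argument is that of [ASV], where such lattices are produced from quadratic non-residues and a closed locus is then discarded to deal with $\rho\geq3$.

In [Og2], assertion (1) is stated with an index bound depending on $\varphi$ and with $\mathcal F$ finite, the family being thought of as a small piece of a larger one. Smallness is an explicit hypothesis in [DORV]. We show in Section 2 that finiteness is false without it, so that (1) cannot be improved in this respect.

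\begin{proposition}
There is a non-trivial projective family over $\Delta$ whose generic fibers have infinite automorphism group, while $\Aut(\X_t)$ is finite for infinitely many $t$. For this family, any set $\mathcal F$ as in (1) is infinite, whatever the bound on the index.
\end{proposition}

\section{Proof of the main Theorem}

For a lattice $M$, we write $d(M)$ for the absolute value of its Gram determinant. A \emph{root} is an element of square $-2$. If $M$ has signature $(1,*)$, a \emph{chamber} of $M$ is a connected component of
\[
\{x\in M_\R : x^2>0,\ (x,\delta)\neq0\text{ for all roots }\delta\in M\}.
\]
Besides the Hodge index Theorem, we use the following facts about a K3 surface $X$.

\begin{itemize}
\item[(A)] The ample cone is a chamber of $\NS(X)$. It consists of the classes in the positive cone which are positive on all smooth rational curves. The group generated by $-1$ and the reflections in roots acts transitively on the chambers ([Hu, Chapter 8, \S\S1--2]).
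\item[(B)] $\Aut(X)$ acts faithfully on $H^2(X,\Z)$, and its image consists of the Hodge isometries taking some ample class to an ample class. The stabilizer of an ample class is finite ([PSS], [Hu, Chapters 7 and 15]).
\item[(C)] If $\Aut(X)$ is finite, then the nef cone is rational polyhedral ([St], [Hu, Chapter 8, \S4]).
\end{itemize}
For the example we also use the surjectivity of the period map, and the fact that the period map identifies the Kuranishi space with an open subset of the period domain ([Hu, Chapters 6 and 7]).

Let $l\in\Lambda^0$ be the class of $\mathcal L$. For $B>0$, put
\[
\mathcal S(B):=\{t\in\Delta : \text{there is a lattice $M$ with }\Lambda^0\subsetneq M\subset\Lambda_t,\ d(M)\leq B\}\subset\mathcal S .
\]

\begin{claim}
The set $\mathcal S(B)$ is locally finite. It is finite if the disk is small.
\end{claim}

\begin{proof}[Proof of Claim 1]
The space $P_t:=\langle l,\operatorname{Re}\omega_t,\operatorname{Im}\omega_t\rangle_\R$ is positive definite of dimension $3$, so $P_t^\perp$ is negative definite. Reversing the sign of the intersection form on $P_t^\perp$ gives a positive definite form $q_t$ on $\Lambda_\R$, continuous in $t$. Given a compact set $K\subset\Delta$, fix a Euclidean norm on $\Lambda_\R$ with $\|x\|^2\leq q_t(x)$ for all $x$ and all $t\in K$.

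Let $t\in K\cap\mathcal S(B)$, and let $m_1,\dots,m_k$ be a basis of a corresponding lattice $M$. Since $M_\R=\R l\oplus(M_\R\cap P_t^\perp)$, the Gram determinant of this basis for $q_t$ equals $d(M)$. Hence
\[
\|m_1\wedge\dots\wedge m_k\|^2\leq d(M)\leq B .
\]
The lattices $\bigwedge^k\Lambda$ contain only finitely many vectors of bounded norm, and $m_1\wedge\dots\wedge m_k$ determines $M_\Q$. So only finitely many spaces $M_\Q$ occur. Fix an element $x\in\Lambda-\Lambda^0$ in each of them. Then $t$ is a zero of one of these finitely many functions $f_x\not\equiv0$, and each of them has finitely many zeros in $K$.

Of the class $l$ we used only that $l\in\Lambda^0$ and $l^2>0$. If the family extends to a larger disk, then $\Lambda^0$ is unchanged by the identity theorem, and we may take $K=\overline\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem (1)]
Let $A$ be the chamber of $\Lambda^0$ containing $l$. By (A), it is the ample cone of every generic fiber. Let $T$ be the orthogonal complement of $\Lambda^0$ in $\Lambda$, and set
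\[
G^0:=\{g\in O(\Lambda): g|_T=\mathrm{id},\ g(A)=A\},\qquad
\mathcal F:=\mathcal S\bigl(2d(\Lambda^0)\bigr).
\]
By Claim 1, $\mathcal F$ has the required finiteness.

Suppose that a root $\delta\in\Lambda_t$ is orthogonal to some $x\in A$. Then $\delta\notin\Lambda^0$. Write $\delta=\delta'+\delta''$ with $\delta'\in\Lambda^0_\Q$ and $0\neq\delta''\in T_\Q$. Both summands lie in $\Lambda_t\otimes\Q$ and are orthogonal to $x$. Their squares are therefore non-positive, with sum $-2$. Thus
\[
d(\Lambda^0+\Z\delta)=d(\Lambda^0)\,|(\delta'')^2|\leq2d(\Lambda^0),
\]
and $t\in\mathcal F$.

So for $t\notin\mathcal F$ the connected set $A$ lies in one chamber of $\Lambda_t$. As $l\in A$, this chamber is the ample cone of $\X_t$. Every $g\in G^0$ fixes $\omega_t\in T_\C$ and takes $l$ into $A$. By (B), $G^0<\Aut(\X_t)$.

Now let $t\in\mathcal G$, so that $\Aut(\X_t)$ preserves $T$ and $A$. Define a character $\chi$ of this group by $g(\omega_t)=\chi(g)\omega_t$. If $\chi(g)=1$, then $g(x)-x\in T\cap\Lambda_t=0$ for all $x\in T$. Hence $\ker\chi=G^0$. The action on $T$ preserves the definite form $q_t|_T$, so the image of $\chi$ is finite, and thus cyclic. If its order is $m$, then a primitive $m$-th root of unity is an eigenvalue of an automorphism of $T$. It has degree at most $\operatorname{rank}T\leq21$ over $\Q$, which forces $m\leq66$.
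\end{proof}

Assertion (2) needs two more claims. Put $B_0:=20!\cdot14^{20}$.

\begin{claim}
Let $X$ be a K3 surface of Picard number $\rho$ with $\Aut(X)$ finite.
\begin{enumerate}
\item[(i)] If $\rho=2$, then $\NS(X)$ contains a non-zero class of square $0$ or $-2$.
\item[(ii)] If $\rho\geq3$, then $d(\NS(X))\leq B_0$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim 2]
By (C), the nef cone is rational polyhedral. Let $F$ be a facet, that is, a face of dimension $\rho-1\geq1$. If all classes in $F$ have square $0$, then $F$ spans a totally isotropic subspace. In this case $\rho=2$ and $F$ is generated by an integral isotropic class. Otherwise the relative interior of $F$ contains a class of positive square. This class is nef but not ample, so by (A) it is orthogonal to a smooth rational curve $C$. Since $C$ is non-negative on the nef cone, $F$ is the intersection of that cone with $C^\perp$. This proves (i), and shows that for $\rho\geq3$ each facet comes from a smooth rational curve.

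Assume $\rho\geq3$ and fix an ample class $h$. Among the finitely many curves defining facets, choose $C_0$ with $(C_0,h)$ \emph{maximal}, and let $F_0$ be its facet. Call another of these curves a \emph{neighbour} if its facet meets $F_0$ in dimension $\rho-2$. These intersections are the facets of $F_0$, so $F_0$ is defined in $C_0^\perp$ by the inequalities $(x,C)\geq0$, where $C$ runs over the neighbours. As $F_0$ contains no line, no non-zero class is orthogonal to $C_0$ and to all its neighbours. These curves therefore span $\NS(X)_\R$.

Let $C$ be a neighbour. Since $\rho-2\geq1$, some non-zero nef class is orthogonal to $C_0+C$. The Hodge index Theorem gives $(C_0+C)^2\leq0$, that is, $(C_0,C)\leq2$.

Let $C,C'$ be distinct neighbours and put $a:=(C+C',h)/(C_0,h)$. By maximality, $0<a\leq2$. The class $C+C'-aC_0$ is orthogonal to $h$, so
\begin{align*}
0\geq(C+C'-aC_0)^2&=2(C,C')-4-2a\,(C+C',C_0)-2a^2\\
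&\geq2(C,C')-4-16-8 .
\end{align*}
Thus $0\leq(C,C')\leq14$. Choose $\rho$ independent classes among $C_0$ and its neighbours. They generate a sublattice of finite index, and the entries of their Gram matrix have absolute value at most $14$. Hence $d(\NS(X))\leq\rho!\,14^\rho\leq B_0$.
\end{proof}

Let $L$ be the orthogonal complement of $l$ in $\Lambda$. Let $V$ be the set of non-zero $v\in L_\Q$ such that the plane $\Q l+\Q v$ contains no non-zero vector of square $0$ or $-2$.

\begin{claim}
The set $V$ is dense in $L_\R$.
\end{claim}

\begin{proof}[Proof of Claim 3]
Write $l^2=2n$. The positive integer $4n-1$ has a prime factor $p\equiv3\pmod4$. Then $n$ is a non-zero square modulo $p$, and $-n$ is not a square. So $z^2+nx^2$ has even $p$-adic valuation for all rational $(x,z)\neq(0,0)$. Suppose that $v\in L_\Q$ and that $v^2$ is non-zero of odd valuation. The equation $(xl+yv)^2=-2z^2$ reads
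\[
2(z^2+nx^2)=-y^2v^2 ,
\]
and comparing valuations shows that its only rational solution is $x=y=z=0$. Taking $z=0$ and $z=1$, we see that $v\in V$.

Since $U^{\oplus3}$ has a totally isotropic sublattice of rank $3$, there is a non-zero $e\in L$ with $e^2=0$. As $L$ is non-degenerate, the vectors $u\in L_\Q$ with $(u,e)\neq0$ are dense in $L_\R$. For such $u$, the square $(u+se)^2=u^2+2s(u,e)$ is a non-constant affine function of $s\in\Q$. The rational numbers of odd valuation are dense in $\R$, so $u+se\in V$ for arbitrarily small $s$.
\end{proof}

\begin{proof}[Proof of Theorem (2)]
Let $\mathcal D'\subset\mathcal S$ be the set of all zeros of the functions $f_v$ with $v\in V$ and $f_v\not\equiv0$. We first show that $\mathcal D'$ is dense.

Let $t_0\in\Delta$. There is $w\in P_{t_0}^\perp\subset L_\R$ with $f_w\not\equiv0$. Indeed, otherwise every $\omega_t$ would lie in $(P_{t_0}\cap L_\R)\otimes\C=\C\omega_{t_0}+\C\overline\omega_{t_0}$. This plane has only two isotropic lines, so $\C\omega_t$ would be constant. Now $f_w(t_0)=0$. Take an arbitrarily small circle around $t_0$ on which $f_w$ has no zero. By Claim 3, some $v\in V$ satisfies $|f_v-f_w|<|f_w|$ on this circle. Then $f_v\not\equiv0$, and $f_v$ has a zero inside the circle by Rouch\'e's Theorem.

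Hence $\mathcal D'$ is dense, and by Claim 1 so is
\[
\mathcal D:=\mathcal D'-\mathcal S(B_0).
\]
Let $t\in\mathcal D$. Then $\Lambda_t\otimes\Q$ contains a plane $\Q l+\Q v$ with $v\in V$. If it equals this plane, then $\Aut(\X_t)$ is infinite by Claim 2 (i). If not, then $\rho(\X_t)\geq3$. Moreover $d(\Lambda_t)>B_0$, because $\Lambda_t\neq\Lambda^0$ and $t\notin\mathcal S(B_0)$. So $\Aut(\X_t)$ is infinite by Claim 2 (ii).
\end{proof}

\begin{proof}[Proof of Theorem (3)]
Take vectors $H,E_1,E_2$ of squares $2,-2,-2$, one from each summand $U$ of $\Lambda$. They generate a primitive sublattice $\Sigma$. By the surjectivity of the period map, there is a marked K3 surface $X$ with $\NS(X)=\Sigma$. Put $E_3:=H-E_1-E_2$, which is a root, and $h:=3H-E_1-E_2$. For $D=xH-yE_1-zE_2\in\Sigma$ we have
\[
D^2=2(x^2-y^2-z^2),\qquad (D,h)=2(3x-y-z),
\]
\[
(D,E_1)=2y,\qquad(D,E_2)=2z,\qquad(D,E_3)=2(x-y-z).
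\]
If $(D,h)=0$, then $x+y+z$ is even and $4$ divides $D^2$. So no root is orthogonal to $h$. As $h^2=14>0$, by (A) we may change the marking so that $h$ is ample.

The roots $E_1,E_2,E_3$ have $h$-degree $2$, so they are effective by the Riemann--Roch Theorem. They are irreducible curves, because all degrees are even. Any other irreducible curve $D$ satisfies $y,z\geq0$ and $x\geq y+z$, whence $D^2\geq0$. So the $E_i$ are the only smooth rational curves on $X$, and $\Aut(X)$ permutes them. It then fixes $h$, the unique class of degree $2$ on all three. By (B), $\Aut(X)$ is finite.

Let $\Pi\subset\Sigma$ be the primitive sublattice of rank $2$ defined by $x=3(y+z)$. On $\Pi$ we have
\[
D^2=4(4y^2+9yz+4z^2).
\]
This is never $-2$. It is non-zero for $D\neq0$, since $9^2-4\cdot4\cdot4=17$ is not a square. The class $l:=6H-E_1-E_2\in\Pi$ lies in the positive cone and has degrees $2,2,8$ on the $E_i$, so it is ample.

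In the Kuranishi space of $X$, the periods orthogonal to $\Pi$ form a manifold of dimension $18$, and those orthogonal to $\Sigma$ form a submanifold of dimension $17$. Choose a disk centered at $X$ which lies in the former but not in the latter. The family over it is non-trivial. Since $l$ stays of type $(1,1)$, it extends to a line bundle on the family. After shrinking, this bundle is relatively ample and the disk is small. We have $\Pi\subset\Lambda^0\subsetneq\Sigma$, so $\Lambda^0=\Pi$ by primitivity. By Claim 2 (i), the generic fibers have infinite automorphism group. Any group $G^0$ as in (1) is then infinite and cannot embed in $\Aut(X)$. Hence $0\in\mathcal F$.
\end{proof}

\begin{proof}[Proof of Corollary]
The proof of (2), including Claims 1 and 3, requires only a class $l\in\Lambda^0$ with $l^2>0$. An ample class on one generic fiber will do. If the nef cone of $\X_t$ is rational polyhedral, then the sum of the primitive integral generators of its edges is an ample class fixed by $\Aut(\X_t)$. This group is then finite by (B), so $t\notin\mathcal D$.
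\end{proof}

\section{Proof of Proposition}

Let $\X\to\Delta$ be the family constructed for Theorem (3), with central fiber $X$. The points $t_k:=1-2^{-k}$ $(k\geq1)$ satisfy $\sum(1-t_k)<\infty$. So the Blaschke product
\[
b(t):=\prod_{k\geq1}\frac{t_k-t}{1-t_kt}
\]
is a non-constant holomorphic map $\Delta\to\Delta$ vanishing at every $t_k$. The pull-back of $\X$ by $b$ is projective and non-trivial. Since $b(\Delta)$ is open, its generic Picard lattice is again $\Pi$, and its generic fibers have infinite automorphism group. Its fiber over each $t_k$ is $X$, whose automorphism group is finite. Therefore any set $\mathcal F$ as in (1) contains all the $t_k$. \qed

\begin{thebibliography}{DOORV}

\bibitem[ASV]{ASV} E. Amerik, A. Soldatenkov, M. Verbitsky, \emph{Reflective lattices and hyperk\"ahler manifolds}, arXiv:2605.28593.

\bibitem[DOORV]{DOORV} F. A. Denisi, K. Oguiso, C. Onorati, F. Rizzo, S. Viktorova, \emph{Algebraic entropy of birational automorphism groups in families of hyper-K\"ahler manifolds}, arXiv:2610.05173.

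\bibitem[DORV]{DORV} F. A. Denisi, C. Onorati, F. Rizzo, S. Viktorova, \emph{Birational automorphism groups in families of hyper-K\"ahler manifolds}, arXiv:2601.16090.

\bibitem[Hu]{Hu} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Stud. Adv. Math. 158, Cambridge University Press, 2016.

\bibitem[Ni1]{Ni1} V. V. Nikulin, \emph{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. 38 (1980), 71--135.

\bibitem[Ni2]{Ni2} V. V. Nikulin, \emph{On arithmetic groups generated by reflections in Lobachevsky spaces}, Math. USSR Izv. 16 (1981), 573--601.

\bibitem[Ni3]{Ni3} V. V. Nikulin, \emph{A remark on algebraic surfaces with polyhedral Mori cone}, Nagoya Math. J. 157 (2000), 73--92; arXiv:math/9806047.

\bibitem[Og1]{Og1} K. Oguiso, \emph{Picard numbers in a family of hyperk\"ahler manifolds}, arXiv:math/0011258.

\bibitem[Og2]{Og2} K. Oguiso, \emph{Automorphism groups in a family of K3 surfaces}, arXiv:math/0104049.

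\bibitem[Og3]{Og3} K. Oguiso, \emph{Local families of K3 surfaces and applications}, J. Algebraic Geom. 12 (2003), 405--433.

\bibitem[PSS]{PSS} I. I. Piatetski-Shapiro, I. R. Shafarevich, \emph{A Torelli theorem for algebraic surfaces of type K3}, Math. USSR Izv. 5 (1971), 547--588.

\bibitem[St]{St} H. Sterk, \emph{Finiteness results for algebraic K3 surfaces}, Math. Z. 189 (1985), 507--513.

\end{thebibliography}

\end{document}
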